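\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\renewcommand{\P}{\mathbf P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\d}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nt}{|\hskip-0.04cm|\hskip-0.04cm|}
\newcommand{\Gs}{\Gamma_{\mathrm{sym}}}
\newcommand{\XX}{\mathscr X}
\newcommand{\YY}{\mathscr Y}
\newcommand{\KK}{\mathscr K}
\newcommand{\SSS}{\mathscr S}
\newcommand{\UU}{\mathcal U}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}
\newcommand{\sM}{\mathsf M}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}
\setlist[enumerate]{wide,labelindent=0cm,label=\textnormal{(\arabic*)},itemsep=4pt}
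\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[Hydrodynamic limit in critical Morrey spaces]{Hydrodynamic limit for the non-cutoff Boltzmann equation in critical Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the non-cutoff Boltzmann equation in $\R^3$, with hard or soft potentials, in the incompressible Navier-Stokes scaling. We construct global solutions, uniformly in the Knudsen number, for small data in a Besov-Morrey space which contains the largest critical space of locally square integrable functions. They converge to the solution of the Navier-Stokes-Fourier system, weakly in general and strongly for well-prepared data. This reaches self-similar solutions and vortex filaments. For data of any size in $L^3$, well-prepared or not, the convergence is strong as long as the fluid solution exists. For ill-prepared data strong convergence fails in weak $L^3$ and in $L^p$ for all $p>3$.
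\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The incompressible Navier-Stokes equation has a global solution as soon as the initial energy in each ball is at most a small multiple of the radius \cite{Kato92,Taylor}. It is natural to ask whether all these solutions are limits of solutions to the Boltzmann equation. The difficulty is that a gas also carries sound waves, which focus and destroy this bound. In this paper we answer the question positively, and thereby extend the whole space limit theorem of Cao and Carrapatoso \cite{CC} to fluid data which are critical, rough and slowly decaying.

The two equations are described in Sections~\ref{sec:B} and~\ref{sec:NSF}, and the theorems are stated in Section~\ref{sec:results}.

\subsection{The Boltzmann equation}\label{sec:B}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, let $\eps\in(0,1]$ be the Knudsen number, and write the density of particles as $\mu+\eps\sqrt\mu f^\eps$. The fluctuation $f^\eps(t,x,v)$, with $x,v\in\R^3$, solves
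\begin{equation}\label{eq:B}
\partial_tf^\eps+\frac1\eps v\cdot\nabla_xf^\eps=\frac1{\eps^2}Lf^\eps+\frac1\eps\Gamma(f^\eps,f^\eps),\qquad f^\eps(0)=f_0^\eps,
\end{equation}
where $Lf=\Gamma(\sqrt\mu,f)+\Gamma(f,\sqrt\mu)$ and
\[
\Gamma(f,g)(v)=\int_{\R^3}\int_{\mathbf S^2}B\sqrt{\mu_*}\,(f'_*g'-f_*g)\,\d\sigma\,\d v_* .
\]
Stars and primes indicate evaluation at $v_*$ and at $v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$. The kernel is $B=|v-v_*|^\gamma b(\cos\vartheta)$, where $\vartheta\in(0,\pi/2]$ is the angle between $v-v_*$ and $\sigma$. We take the same range of parameters as \cite{CC}:
\[
\sin\vartheta\,b(\cos\vartheta)\simeq\vartheta^{-1-2s},\qquad 0<s<1,\qquad -3<\gamma\le1,\qquad\gamma+2s>-1 .
\]
The orthogonal projection of $L^2_v$ onto $\Ker L$ is written
\[
\P f=\Big\{\rho[f]+u[f]\cdot v+\theta[f]\frac{|v|^2-3}2\Big\}\sqrt\mu,\qquad \P^\perp=I-\P .
\]
The symmetrized operator $\Gs(f,g)=\frac12\Gamma(f,g)+\frac12\Gamma(g,f)$ satisfies $\P\Gs=0$.

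\subsection{The Navier-Stokes-Fourier system}\label{sec:NSF}
The expected limit of $f^\eps$ is $g=\{u\cdot v+\theta\frac{|v|^2-5}2\}\sqrt\mu$, where
\begin{equation}\label{eq:NSF}
\partial_tu+\mathbb P\Div(u\otimes u)=\nu_1\Delta u,\qquad\partial_t\theta+\Div(\theta u)=\nu_2\Delta\theta,\qquad\Div u=0 .
\end{equation}
Here $\mathbb P$ is the Leray projector and $\nu_1,\nu_2>0$ are the usual transport coefficients \cite{BGL}. We then say that $g$ solves \eqref{eq:NSF}. Its initial value is $\Pi_0\P f_0$, the function of the above form with velocity $\mathbb Pu[f_0]$ and temperature $\frac35\theta[f_0]-\frac25\rho[f_0]$. The difference $(I-\Pi_0)\P f_0$ is the \emph{acoustic part} of $f_0$. We call $f_0$ \emph{well-prepared} if this part vanishes, that is, if $\Div u[f_0]=0$ and $\rho[f_0]+\theta[f_0]=0$.

\section{Main results}\label{sec:results}

Fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $D=-\ii\nabla_x$ and $\Delta_\lambda=\chi(D/\lambda)-\chi(2D/\lambda)$ for $\lambda\in2^\Z$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. The critical Morrey norm is
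\[
\|a\|_M^2=\sup_{y\in\R^3,\,r>0}\frac1r\int_{B(y,r)}|a(x)|^2\,\d x .
\]
Our initial data are the functions $f=\sum_\lambda\Delta_\lambda f$ for which
\[
\|f\|_{\mathcal B_\eps}=\sup_{\lambda\in2^\Z}\la\eps\lambda\ra^3\,\big\|\,\|\la v\ra^7\Delta_\lambda f\|_{L^2_v}\big\|_M<\infty .
\]
The factor $\la\eps\lambda\ra^3$ only asks for regularity below the mean free path. We use the dissipation norm of \cite{AMUXY}, equivalent to that of \cite{GS},
\[
\|f\|_{H^{s,*}_v}^2=\iiint B\mu_*(f'-f)^2+\iiint Bf_*^2\big(\sqrt{\mu'}-\sqrt\mu\big)^2 .
\]
Solutions are measured in a scale invariant norm of the type introduced by Koch and Tataru \cite{KoT}:
\[
\|f\|_{\mathcal C_T}^2=\sup_{t_0\ge0,\,y,\,r>0}\frac1{r^3}\int_{t_0}^{t_0+r^2}\!\!\int_{B(y,r)}\mathbf 1_{t<T}\,\|\la v\ra f\|_{H^{s,*}_v}^2\,\d x\,\d t .
\]
Its integrand controls the $L^2_v$ norm. By $L^2_{\rm loc}$ we mean $L^2$ on the compact subsets of $[0,\infty)\times\R^3$, with this same norm in $v$.

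\subsection{Well-posedness for the rescaled Boltzmann equation}

\begin{theo}[Uniform global well-posedness]\label{theo:wp}
There is $\eta_0>0$ such that, for every $\eps\in(0,1]$ and every $f_0^\eps$ with $\|f_0^\eps\|_{\mathcal B_\eps}\le\eta_0$, equation \eqref{eq:B} has a global mild solution with
\[
\|f^\eps\|_{\mathcal C_\infty}+\eps\|f^\eps\|_{L^\infty_{t,x}L^2_v}\lesssim\|f_0^\eps\|_{\mathcal B_\eps}.
\]
After the rescaling \eqref{eq:scaling}, it is the only one in a small ball of the space $\XX$ of Section~\ref{sec:X}.
\end{theo}

\begin{rem}\label{rem:data}
Let $a$ take values in $\Ker L$. Then $f_0^\eps=\chi(\eps D)a$ is admissible for all $\eps$ as soon as $\sup_\lambda\|\Delta_\lambda a\|_M$ is small. This covers the following data.
\begin{enumerate}[label=(\roman*)]
\item Small elements of $M$. This space contains every Banach space embedded in $L^2_{\rm loc}(\R^3)$ whose norm is invariant under translations and under $a\mapsto\lambda a(\lambda\,\cdot)$. In particular $\dot H^{1/2}\subset L^3\subset L^{3,\infty}\subset M$. It also contains $L^2(\R^2)$, seen as functions independent of $x_3$.
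\item Velocities whose vorticity is a measure of mass at most $\eta r$ in each ball of radius $r$, with $\eta$ small, such as the vortex rings and filaments of \cite{GM}. Indeed $|\Delta_\lambda u|\lesssim\eta\lambda$ and $\int_{B(y,r)}|\Delta_\lambda u|\lesssim\eta r/\lambda$.
\end{enumerate}
\end{rem}

For $\eps=1$, global non-cutoff solutions near $\mu$ were built in Sobolev spaces in \cite{GS,AMUXY} and in Fourier-Lebesgue spaces in \cite{DLSS,DSU}. See \cite{LSX} for homogeneous critical Besov spaces in the cutoff case. The uniform theory of \cite{CC} in $\R^3$ requires $\widehat f_0^\eps$ to be small in $L^1_\xi L^2_v\cap L^p_\xi L^2_v$ with $p>3/2$, which forces $f_0^\eps$ to be small in $L^3_xL^2_v\cap L^\infty_xL^2_v$. Sound causes the same difficulty for the compressible Navier-Stokes equation. There the low acoustic frequencies are measured in $L^2$ \cite{DH}, or in $L^q$ with a loss with respect to scaling \cite{GSY}.

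We follow \cite{CC} in using a contraction argument based on time-integrated hypocoercive estimates. Three further ingredients are needed, which we describe for $\eps=1$.

First, a sound wave of frequency $\lambda$ travels a distance $\lambda^{-2}$ before it is damped, so the Morrey bound survives only on balls of radius at least $\lambda^{-2}$. On smaller balls we recover it after averaging in time, by local energy decay. In dimension three this information, together with the bilinear estimates of \cite{KM,KT}, is exactly enough to control the interactions.

Second, no power of $\lambda$ is left to sum over frequencies. We use time weights, which express that at time $t$ the waves of frequency $t^{-1/2}$ dominate.

Third, localizing in $x$ costs velocity weights because of fast particles. We avoid this loss with the norm \eqref{eq:triple}, after splitting the equation in the spirit of \cite{Caf,GMM}.

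\subsection{Hydrodynamic limit}

\begin{theo}[Hydrodynamic limit]\label{theo:limit}
The following holds if $\eta_0$ is small enough.
\begin{enumerate}
\item Small data. Let $\|f_0^\eps\|_{\mathcal B_\eps}\le\eta_0$ and $f_0^\eps\to f_0$ as tempered distributions. Let $f^\eps$ be given by Theorem~\ref{theo:wp}, and let $g$ be the small global solution of \eqref{eq:NSF} with datum $\Pi_0\P f_0$ (see Section~\ref{sec:fluid}). Then
\[
f^\eps-z^\eps\to g\quad\text{strongly in }L^2_{\rm loc},
\]
where $z^\eps$ is purely acoustic and tends to $0$ weakly. If each $f_0^\eps$ is well-prepared, then $f^\eps\to g$ strongly in $L^2_{\rm loc}$.

\item Large data. Let $\la v\ra^7f_0\in L^3_xL^2_v$ and $0<T\le\infty$. Let $g$ be a mild solution of \eqref{eq:NSF} on $[0,T)$ with datum $\Pi_0\P f_0$, such that
\begin{equation}\label{eq:Kato}
g\in L^4(0,T;L^6_x),\qquad\sup_{0<t<T}t\,\|g(t)\|_{L^6_x}\|\nabla_xg(t)\|_{L^6_x}<\infty .
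\end{equation}
If $\|f_0^\eps-\chi(\eps D)f_0\|_{\mathcal B_\eps}\to0$, then for $\eps$ small \eqref{eq:B} has a mild solution on $[0,T)$, and
\[
\lim_{\eps\to0}\|f^\eps-g\|_{\mathcal C_T}=0 .
\]
\end{enumerate}
\end{theo}

Kato's solution satisfies \eqref{eq:Kato} for every $T$ below its lifespan \cite{Kato84,Giga}, and for $T=\infty$ if it is global \cite{GIP}. The next result shows that $z^\eps$ cannot be dropped in (1), and that the exponent $3$ in (2) is sharp.

\begin{theo}[Optimality]\label{theo:sharp}
In each of the following two cases there are data as in Theorem~\ref{theo:limit}--(1), with spectrum in $\{\frac12\le|\xi|\le2\}$, for which $g=0$ and
\[
\liminf_{\eps\to0}\|\rho[f^\eps]\|_{L^1((0,1)\times B(0,1))}>0 .
\]
\begin{enumerate}
\item The datum does not depend on $\eps$ and is arbitrarily small in $L^{3,\infty}_x\cap L^\infty_x$.
\item The data tend to $0$ in $L^p_x$ for every $3<p\le\infty$, hence in all the spaces $\dot B^{-1+3/p}_{p,q}$ with $p>3$ and in $BMO^{-1}$.
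\end{enumerate}
\end{theo}

\begin{rem}
Every fluid datum in $\R^3$ allowed in \cite[Theorem~2.3]{CC} belongs to $L^3$. On the other hand, we ask for velocity moments and for derivatives at scale $\eps$, which \cite{CC} does not, and we do not treat the torus. Our convergence is in space-time norms, since initial layers rule out uniform convergence in time for general data.
\end{rem}

The strong limit goes back to Bardos and Ukai \cite{BU}. Large fluid data in $H^\ell$, $\ell>3/2$, were reached by Gallagher and Tristani \cite{GT}, and by Gervais and Lods \cite{GL} for operators with a spectral gap. Cao and Carrapatoso \cite{CC} treat soft potentials, for small well-prepared data. The closest critical result is due to Carrapatoso, Gallagher and Tristani \cite{CGT}. It concerns well-prepared data in $H^{1/2}$ of the torus, truncated at frequency $\eps^{-\alpha}$ with $\alpha<1/4$, when $\gamma+2s\ge0$. The theory of renormalized solutions \cite{GSR,Ars} gives limits of finite energy. As in \cite{GT,CGT}, we handle large data by perturbing the fluid solution. The spectral analysis used there is replaced by a Chapman-Enskog identity. For the weak limit we use the argument of Lions and Masmoudi \cite{LM}.

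\subsection{Organization of the paper}
Section~\ref{sec:linear} contains the linear theory, and Section~\ref{sec:wp} the nonlinear estimates and the proof of Theorem~\ref{theo:wp}. The fluid system is solved in Section~\ref{sec:fluid}. Theorems~\ref{theo:limit} and~\ref{theo:sharp} are proved in Section~\ref{sec:limit}.

\section{Linearized Boltzmann operator}\label{sec:linear}

The change of unknown
\begin{equation}\label{eq:scaling}
f(t,x,v)=\eps f^\eps(\eps^2t,\eps x,v)
\end{equation}
reduces \eqref{eq:B} to $\eps=1$. It preserves the norms of $M$ and $\mathcal C_\infty$. It maps $\mathcal B_\eps$ to $\mathcal B_1$ with uniform constants, since a shift of the dyadic grid gives equivalent norms. In Sections~\ref{sec:linear} and~\ref{sec:wp} we take $\eps=1$.

Let $H_\ell$, $H^*_\ell$, $H'_\ell$ be the spaces of those $f$ for which $\la v\ra^\ell f$ belongs to $L^2_v$, $H^{s,*}_v$, $(H^{s,*}_v)'$ respectively. On $\Ker L$ all norms are equivalent and are written $|\cdot|$. By \cite{GS,AMUXY}, $L$ is symmetric and, for $\ell\ge0$,
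\begin{gather}
\|\la v\ra^{\gamma/2+s}f\|_{L^2_v}+\|\la v\ra^{\gamma/2}f\|_{H^s_v}\lesssim\|f\|_{H^*_0},\label{eq:lower}\\
-\la Lf,f\ra\simeq\|\P^\perp f\|_{H_0^*}^2,\qquad-\re\la Lf,\la v\ra^{2\ell}f\ra\ge c\|f\|_{H^*_\ell}^2-C\|f\|_{H_0^*}^2 .\label{eq:coer}
\end{gather}
Since $\gamma+2s>-1$, \eqref{eq:lower} gives
\begin{equation}\label{eq:v}
\|f\|_{H_\ell}\lesssim\|f\|_{H^*_{\ell+1}},\qquad\|vf\|_{H'_\ell}\lesssim\|f\|_{H^*_{\ell+2}} .
\end{equation}

\subsection{Estimates at fixed frequency}
Let $\Lambda(\xi)=L-\ii v\cdot\xi$.

\begin{lem}\label{lem:energy}
Let $\ell\ge0$.
\begin{enumerate}
\item If $0<|\xi|\le8$ and $\partial_tf=\Lambda(\xi)f+S$, then
\[
\|f\|_{L^\infty_tH_\ell}+\|\P^\perp f\|_{L^2_tH^*_\ell}+|\xi|\|\P f\|_{L^2_t}\lesssim\|f(0)\|_{H_\ell}+\|\P^\perp S\|_{L^2_tH'_\ell}+|\xi|^{-1}\|\P S\|_{L^2_t}.
\]
\item If $\xi\in\R^3$ and $\partial_tf=(\Lambda(\xi)-\chi(\xi)\P)f+S$, then
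\[
\|f\|_{L^\infty_tH_\ell}+\|f\|_{L^2_tH^*_\ell}\lesssim\|f(0)\|_{H_\ell}+\|S\|_{L^2_tH'_\ell}.
\]
\end{enumerate}
For $f(0)$ and $S$ independent of $\xi$, the derivative $\nabla_\xi f$ obeys the same bounds with $\ell+2$ in place of $\ell$ on the right, and with an extra factor $|\xi|^{-2}$ in case (1).
\end{lem}

\begin{proof}
By \cite{Strain} and \cite[Proposition~3.1]{CC}, there is a uniformly equivalent inner product on $H_0$ for which
\[
\re\la\!\la\Lambda(\xi)f,f\ra\!\ra\le-c\Big(\|\P^\perp f\|_{H_0^*}^2+\frac{|\xi|^2}{\la\xi\ra^2}|\P f|^2\Big).
\]
It differs from the usual one by products of moments against $\sqrt\mu$ times polynomials, with coefficients $O(|\xi|/\la\xi\ra^2)$. Young's inequality gives (1) for $\ell=0$ and all $\xi\ne0$, with $|\xi|/\la\xi\ra$ in place of $|\xi|$. For $\ell>0$, apply $\P^\perp$ to the equation, test with $\la v\ra^{2\ell}\P^\perp f$ and use \eqref{eq:coer}. The commutator $[\P^\perp,v\cdot\xi]f$ is bounded in $H'_\ell$ by $|\xi|\|f\|_{H_0^*}$, which is already controlled.

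In case (2) the usual energy estimate bounds $\|f\|^2_{L^\infty_tH_0}+\|\P^\perp f\|^2_{L^2_tH^*_0}+\chi\|\P f\|^2_{L^2_t}$ by $\|f(0)\|_{H_0}^2+\|S\|_{L^2_tH_0'}\|f\|_{L^2_tH^*_0}$. This settles $\ell=0$ for $|\xi|\le1$. For $|\xi|\ge1$ we combine it with the previous estimate, applied to the source $S-\chi\P f$. For $\ell>0$ we test with $\la v\ra^{2\ell}f$.

Finally, $\partial_{\xi_j}f$ solves the same equation with zero datum and source $-\ii v_jf$, to which $-\partial_j\chi\,\P f$ is added in case (2). We conclude by \eqref{eq:v}.
\end{proof}

On bounded time intervals the last argument can be iterated uniformly in $\xi$. Thus the adjoint flow maps Schwartz functions to functions with all moments in $x$ and $v$. This defines, by duality,
\[
e^{t\Lambda}f_0\qquad\text{and}\qquad\UU S(t)=\int_0^te^{(t-\tau)\Lambda}S(\tau)\,\d\tau
\]
for data and sources with polynomial growth in $x$. A mild solution is a solution of $f=e^{t\Lambda}f_0+\UU\Gamma(f,f)$.

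\subsection{Fluid approximation}
For $e\in\Ker L$ set
\[
\sA e=\P(v\cdot\xi\,e),\qquad\sK e=L^{-1}\P^\perp(v\cdot\xi\,e),\qquad\sB=-\sK^*L\sK .
\]
Here $\sK e$ is orthogonal to $\Ker L$. It belongs to every $H^*_\ell$, as one sees by applying \eqref{eq:coer} to $(\delta-L)^{-1}$ and letting $\delta\to0$. The matrix $\sA$ has the eigenvalues $a_0=0$ and $a_\pm=\pm c_*|\xi|$, where $c_*^2=5/3$. Its eigenprojections are $\Pi_0$ and the projections $\Pi_\pm$ onto $(\frac{|v|^2}3\pm c_*\frac{\xi}{|\xi|}\cdot v)\sqrt\mu$.

The matrix $\sB$ is nonnegative. Its kernel is spanned by $\sqrt\mu$, which is not an eigenvector of $\sA$. By isotropy, $\sB^0=\sum_j\Pi_j\sB\Pi_j$ therefore acts as $\nu_1|\xi|^2$ on transverse velocities, as $\nu_2|\xi|^2$ on $(|v|^2-5)\sqrt\mu$, and as $\nu_3|\xi|^2$ on the range of $\Pi_\pm$, with $\nu_j>0$. For $\nu_1,\nu_2$ this is the definition of \cite{BGL}. Put
\[
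\sG=\ii\sA+\sB^0,\qquad\sM=\sum_{j\ne k}\frac{\Pi_j\sB\Pi_k}{\ii(a_j-a_k)},\qquad\UU_0S(t)=\int_0^te^{-(t-\tau)\sG}\,\Pi_0\,\ii\sK^*S(\tau)\,\d\tau .
\]

Below, $O_n$ denotes a finite sum of smooth homogeneous symbols of degree at least $n$ acting on velocity moments. These moments are bounded on $H_0$ and $H_0^*$, or on $H'_0$ when applied to $S$.

\begin{lem}\label{lem:CE}
If $\partial_tf=\Lambda f+S$ and $\P S=0$, then $\widetilde V=(I+\sM)(\P f+\ii\sK^*f)$ satisfies
\[
\widetilde V=\P f+O_1f,\qquad(\partial_t+\sG)\widetilde V=\ii\sK^*S+O_2S+O_2\P^\perp f+O_3\P f .
\]
\end{lem}

\begin{proof}
The conservation laws read $(\partial_t+\ii\sA)\P f=-\ii\P(v\cdot\xi\,\P^\perp f)=-\ii\sK^*Lf$. Substitute $Lf=\partial_tf+\ii v\cdot\xi f-S$ and note that $\sK^*(v\cdot\xi\,\P f)=-\sB\P f$. For $U=\P f+\ii\sK^*f$ we get
\[
(\partial_t+\ii\sA+\sB)U=\ii\sK^*S+\sK^*(v\cdot\xi\,\P^\perp f)+\ii(\ii\sA+\sB)\sK^*\P^\perp f .
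\]
Now apply $I+\sM$. The symbol $\sM$ has degree one and $\ii[\sM,\sA]=\sB^0-\sB$, so that $(I+\sM)(\ii\sA+\sB)-\sG(I+\sM)=\sM\sB-\sB^0\sM$ has degree three.
\end{proof}

\subsection{Morrey norms}
From now on $\kappa,\lambda,\sigma$ are dyadic numbers not exceeding $1$, unless otherwise stated. The \emph{blocks} of $f$ are $f_\lambda=\Delta_\lambda f$ for $\lambda<1$, and $f_1=(1-\chi(2D))f$. For a space $Y$ built on $L^2_x$ or $H^2_x$, put
\[
\|f\|_{Y;R}=\sup_{y,\ r>R}r^{-1/2}\|f\|_{Y(x\in B(y,r))} .
\]
For $Y=L^q_tL^2_x$ we write $\|f\|_{q;R}$. We shall use
\[
E_\ell=L^\infty_tL^2_xH_\ell\cap L^2_tL^2_xH^*_\ell,\qquad F_\ell=L^2_tL^2_xH'_\ell,
\]
and, with $R=1$ only, the spaces $E^2_\ell$, $F^2_\ell$ in which $H^2_x$ replaces $L^2_x$.

These norms are translation invariant, so convolution with an $L^1_x$ kernel is bounded. For $R'\le R$ we have $\|f\|_{Y;R'}\le(R/R')^{1/2}\|f\|_{Y;R}$. Write $X=(x-y)/r$. Summing over dyadic shells gives
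\begin{equation}\label{eq:shell}
\|\la X\ra^{-1}f\|_Y\lesssim r^{1/2}\|f\|_{Y;r}.
\end{equation}
Let $\phi_\lambda=\lambda^3\la\lambda x\ra^{-10}$. A function with spectrum in $\{|\xi|\lesssim\lambda\}$ satisfies $|f|\lesssim\phi_\lambda*|f|$. For $a\ge0$ and $r\ge1/\lambda$,
\begin{equation}\label{eq:bern}
\phi_\lambda*a\lesssim(\phi_\lambda*a^2)^{1/2}\lesssim\lambda^{3/2}\|\la X\ra^{-1}a\|_{L^2_x}\qquad\text{on }B(y,r).
\end{equation}

\begin{lem}\label{lem:prod}
Let $a,b\ge0$ be functions of $(t,x)$, and let $\{q,q'\}=\{2,\infty\}$. Then
\begin{align}
\|(\phi_\kappa*a)\,b\|_{2;R}&\lesssim\kappa^{1/2}\|a\|_{q;\kappa^{-2}}\|b\|_{q';R}\qquad\text{if }R\le\kappa^{-2},\label{eq:P1}\\
\|\phi_\sigma*(ab)\|_{q;R}&\lesssim\sigma\|a\|_{\infty;1/\sigma}\|b\|_{q;\max(R,1/\sigma)} .\label{eq:P2}
\end{align}
\end{lem}

\begin{proof}
Normalize the norms on the right to $1$. By \eqref{eq:shell} and \eqref{eq:bern}, $\phi_\kappa*a$ is $O(\kappa^{1/2})$ in $L^q_tL^\infty_x$ on any ball of radius $\kappa^{-2}$. This proves \eqref{eq:P1}, except on balls of radius $r>\kappa^{-2}$ when $q=2$. In that case $\phi_\kappa*(\mathbf 1_{B(y,r)}b^2)\lesssim\kappa\la X\ra^{-2}$, and so
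\[
\iint\mathbf 1_{B(y,r)}(\phi_\kappa*a^2)\,b^2\lesssim\kappa\iint\la X\ra^{-2}a^2\lesssim\kappa r .
\]
For \eqref{eq:P2}, Cauchy-Schwarz and \eqref{eq:bern} give $\phi_\sigma*(ab)\lesssim\sigma(\phi_\sigma*b^2)^{1/2}$. We integrate this directly if $r\ge1/\sigma$, and use \eqref{eq:bern} again if $r<1/\sigma$.
\end{proof}

For a scale $Y_\ell$ of weighted spaces, define
\begin{equation}\label{eq:triple}
\Nt f\Nt_{Y_\ell;R}=\sup_{y,\ r>R}r^{-1/2}\inf\big\{\|f^0\|_{Y_\ell}+\|f^1\|_{Y_{\ell+2}}\ :\ f=f^0+X\cdot f^1\big\}.
\end{equation}

\begin{lem}\label{lem:loc}
We have $\|f\|_{Y_\ell;R}\lesssim\Nt f\Nt_{Y_\ell;R}\lesssim\|f\|_{Y_{\ell+2};R}$. Let $m(D)$ be an operator-valued Fourier multiplier of norm at most $1$ from $Y_\ell$ to $Z_\ell$ and from $Y_{\ell+2}$ to $Z_{\ell+2}$. If $(\nabla m)(D)$ has norm at most $R$ from $Y_{\ell+2}$ to $Z_\ell$, then
\[
\Nt m(D)f\Nt_{Z_\ell;R}\lesssim\Nt f\Nt_{Y_\ell;R}.
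\]
\end{lem}

\begin{proof}
The first inequality holds because $|X|\le1$ on $B(y,r)$. For the second, take $f^0=\la X\ra^{-2}f$ and $f^1=Xf^0$, and use \eqref{eq:shell}. The last one follows from
\[
m(D)(f^0+X\cdot f^1)=\Big(m(D)f^0-\frac\ii r(\nabla m)(D)\cdot f^1\Big)+X\cdot m(D)f^1.\qedhere
\]
\end{proof}

Let $a$ take values in $\Ker L$ and have spectrum in $\{|\xi|\simeq\lambda\}$. The same identity gives
\begin{equation}\label{eq:speed}
\|\la X\ra^{-1}e^{-t\sG}a\|_{L^2_x}\lesssim\Big(1+\frac{t+1/\lambda}r\Big)e^{-c\lambda^2t}\|\la X\ra^{-1}a\|_{L^2_x}.
\end{equation}
Introduce the time weight
\[
\omega_\lambda(t)=\min(1+\lambda^2t,\,1/\lambda)^{1/4}.
\]
It satisfies $\omega_\lambda(t)\le(1+\lambda^2|t-\tau|)\,\omega_\lambda(\tau)$, and $\omega_\sigma\lesssim(\lambda/\sigma)^{1/4}\omega_\lambda$ for $\sigma\lesssim\lambda$. If $V$ has spectrum in $\{|\xi|\simeq\lambda\}$ and $\omega\in\{1,\omega_\lambda\}$, then \eqref{eq:speed} and Young's inequality in time yield
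\begin{equation}\label{eq:model}
\|\omega V\|_{\infty;\lambda^{-2}}+\lambda\|\omega V\|_{2;\lambda^{-2}}\lesssim\|V(0)\|_{L^2_x;\lambda^{-2}}+\lambda^{-1}\|\omega(\partial_t+\sG)V\|_{2;\lambda^{-2}} .
\end{equation}

\subsection{Estimates on sound waves}
A \emph{free wave of frequency $\lambda$} is a function $\varphi=e^{\ii c_*t|D|}a$, where $a$ has spectrum in $\{\lambda/4\le|\xi|\le4\lambda\}$. We put $\|\varphi\|=\|a\|_{L^2}$. If $\varphi'$ is a free wave of frequency $\kappa\le\lambda$, then
\begin{gather}
\|\varphi\|_{L^2(\R\times B(y,r))}\lesssim r^{1/2}\|\varphi\|,\qquad\sup_x\|\varphi(\cdot,x)\|_{L^2_t}\lesssim\lambda\|\varphi\|,\label{eq:W1}\\
\|\varphi'\varphi\|_{L^2_{t,x}}\lesssim\kappa\|\varphi'\|\|\varphi\|,\label{eq:W2}\\
\big\||D|^{-1/3}|\varphi|^2\big\|_{L^2_{t,x}}\lesssim\lambda^{2/3}\|\varphi\|^2 .\label{eq:W3}
\end{gather}
These estimates are known. By Plancherel's theorem in $t$, \eqref{eq:W1} reduces to the Agmon-H\"ormander trace inequality on spheres \cite{AH} and to Cauchy-Schwarz.

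Estimate \eqref{eq:W2} is Strichartz' inequality if $\kappa\simeq\lambda$. If $\kappa\ll\lambda$, it follows by Cauchy-Schwarz, as in \cite{KM}, from
\[
\sup_{\tau,\ |\xi|\simeq\lambda}\int_{|\eta|\le4\kappa}\delta(\tau-|\eta|-|\xi-\eta|)\,\d\eta\lesssim\kappa^2 .
\]
To check this bound, use the variables $r_1=|\eta|$ and $r_2=|\xi-\eta|$, in which $\d\eta=2\pi|\xi|^{-1}r_1r_2\,\d r_1\d r_2$.

Finally, \eqref{eq:W3} is the case $\beta=1/3$ of the Klainerman-Tataru inequality \cite{KT}
\[
\||D|^{-\beta}(\varphi\bar\varphi)\|_{L^2(\R^{1+3})}\lesssim\|a\|^2_{\dot H^{(1-\beta)/2}},\qquad0<\beta<\tfrac12 .
\]

We now transfer these bounds to damped waves of infinite energy. Put
\begin{equation}\label{eq:dnorm}
|a|_\lambda=\sup_{1/\lambda\le R\le\lambda^{-2}}(\lambda^2R)^{1/4}\|a\|_{L^2_xH_7;R}\le\min\big(\|a\|_{L^2_xH_7;0},\ \lambda^{3/4}\|a\|_{L^2_xH_7}\big)
\end{equation}
and
\[
\|z\|_{A_\lambda}=|z(0)|_\lambda+\lambda^{-1}\|\omega_\lambda(\partial_t+\sG)z\|_{2;\lambda^{-2}} .
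\]
Let $I^\lambda_j=\lambda^{-2}[j,j+1)$ for $j\ge0$. A \emph{$\lambda$-box} is a set $\Omega=I_j^\lambda\times Q$, where $Q$ is a cube of the grid $\lambda^{-2}\Z^3$. Its final time is denoted by $T_\Omega$.

For $z$ of frequency $\lambda$ and any set $\Omega$, let $[z]_\Omega$ be the infimum of $\int\|\varphi_\alpha\|\,\d\alpha$ over the families of free waves of frequency $\lambda$, indexed by a measure space, such that $|z|\le\int|\varphi_\alpha|\,\d\alpha$ on $\Omega$. By Minkowski's inequality, \eqref{eq:W1} and \eqref{eq:W2} hold for $\mathbf 1_\Omega z$, with $[z]_\Omega$ in place of $\|\varphi\|$.

\begin{prop}\label{prop:wave}
Let $z=(\Pi_++\Pi_-)z$ have spectrum in $\{\lambda/2\le|\xi|\le2\lambda\}$, and let $\|z\|_{A_\lambda}\le1$.
\begin{enumerate}
\item For $r\ge\lambda^{-2}$ we have $\sum_\Omega\omega_\lambda(T_\Omega)^2[z]_\Omega^2\lesssim r$, where $\Omega$ ranges over the $\lambda$-boxes which meet $\R_+\times B(y,r)$.
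\item $\|z\|_{\infty;\lambda^{-2}}+\lambda\|\omega_\lambda z\|_{2;0}\lesssim1$.
\item If $\Omega$ is a $\lambda'$-box with $\lambda\le\lambda'\le1$, then $\lambda[z]_\Omega\lesssim c_\lambda(T_\Omega)$, where
\[
c_\lambda(T)=\min\big(\lambda^2T,(\lambda^2T)^{-1}\big)^{1/4}+\lambda^{1/4},\qquad\sup_T\sum_\lambda c_\lambda(T)<\infty .
\]
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $z=\Pi_\pm z$. Let $N=(\partial_t+\sG)z$. Take a Schwartz function $\psi$ with spectrum in $\{|\xi|\le1/4\}$ and $|\psi|\ge1$ on $[-1,1]^3$. For $1/\lambda\le r\le\lambda^{-2}$,
\[
(\partial_t\pm\ii c_*|D|)(\psi(X)z)=\psi(X)(N+\nu_3\Delta z)\pm\ii c_*[\,|D|,\psi(X)]z .
\]
On the spectra involved, $|D|$ is the convolution with a kernel bounded by $C\lambda\phi_\lambda$. Hence the right-hand side has $L^2_x$ norm at most $C\|\la X\ra^{-2}N\|_{L^2_x}+Cr^{-1}\|\la X\ra^{-2}z\|_{L^2_x}$. Let $I$ be an interval of length at most $r$, and let $Q\subset y+[-r,r]^3$. Write Duhamel's formula from a time $t_0\in I$ and average over $t_0$. Taking complex conjugates if necessary, we obtain
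\begin{equation}\label{eq:box}
[z]_{I\times Q}\lesssim\frac1{|I|}\int_I\|\la X\ra^{-2}z\|_{L^2_x}\,\d t+\int_I\|\la X\ra^{-2}N\|_{L^2_x}\,\d t .
\end{equation}

For (1), apply \eqref{eq:box} to each box with radius $\lambda^{-2}$, square, and sum. The weights $\la X\ra^{-4}$ of the cubes which meet $B(y,r)$ add up to at most $C\la(x-y)/r\ra^{-2}$. So \eqref{eq:shell} and \eqref{eq:model} give the result.

For (2), use \eqref{eq:model} on balls of radius at least $\lambda^{-2}$. On a smaller ball, \eqref{eq:W1} and (1) give $\|\omega_\lambda z\|^2_{L^2(\R_+\times B(y,r))}\lesssim r\lambda^{-2}$.

For (3), let $T=T_\Omega$. If $T\ge\lambda^{-2}$, apply (1) to the $\lambda$-box containing $\Omega$. This gives $\lambda[z]_\Omega\lesssim1/\omega_\lambda(T)\le c_\lambda(T)$. If $T<\lambda^{-2}$, take $I=[0,T]$ and note that the side of $Q$ is at most $T$. For $z'=e^{-t\sG}z(0)$, use \eqref{eq:box} and \eqref{eq:speed} with $r=\max(T,1/\lambda)$. This gives $\lambda[z']_\Omega\lesssim(\lambda^2r)^{1/4}$. For $z-z'$, use them with $r=\lambda^{-2}$. This gives
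\[
\lambda[z-z']_\Omega\lesssim\lambda\int_0^T\|\la X\ra^{-1}N\|_{L^2_x}\,\d t\lesssim\lambda T^{1/2}.\qedhere
\]
\end{proof}

\subsection{Boundedness and regularization estimates}\label{sec:X}
The incompressible modes are measured by
\[
\|w\|_{K_\lambda}=\Big\|\Big(\sum_j\sup_{t\in I_j^\lambda}|\omega_\lambda w|^2\Big)^{1/2}\Big\|_M .
\]
For a block of frequency $\lambda$ with bounded spectrum we have
\begin{equation}\label{eq:K}
\|w\|_{\infty;0}+\lambda\|\omega_\lambda w\|_{2;0}+\lambda^{-1}\|w\|_{L^\infty_{t,x}}\lesssim\|w\|_{K_\lambda}.
\end{equation}
On such a block the kernel of $e^{-t\sG}\Pi_0$ is bounded by $Ce^{-c\lambda^2t}\phi_\lambda$. Consequently
\begin{equation}\label{eq:heat}
\begin{aligned}
\|\chi(D)e^{-t\sG}\Pi_0a_\lambda\|_{K_\lambda}&\lesssim\|a_\lambda\|_M,\\
\|\chi(D)\,\UU_0S_\lambda\|_{K_\lambda}&\lesssim\lambda\Big\|\Big(\sum_j\Big(\phi_\lambda*\int_{I_j^\lambda}\omega_\lambda\|S\|_{H_0'}\,\d t\Big)^2\Big)^{1/2}\Big\|_M .
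\end{aligned}
\end{equation}

The Banach space $\XX$ consists of the sums
\[
f=w+z+h+k .
\]
Here $w=\Pi_0w$ and $z=(\Pi_++\Pi_-)z$ take values in $\Ker L$ and have spectrum in $\{|\xi|\le2\}$, the function $h$ has spectrum in $\{|\xi|\le4\}$, and each term is the sum of its blocks. The norm $\|f\|_\XX$ is the infimum of
\begin{equation}\label{eq:X}
\sup_\lambda\big(\|w_\lambda\|_{K_\lambda}+\|z_\lambda\|_{A_\lambda}+\|h_\lambda\|_{E_5;\lambda^{-2}}\big)+\Nt k\Nt_{E^2_3;1}.
\end{equation}
Given such a decomposition, we write $V=w+z$, $d=h+k$ and
\[
n(f)=\sup_\lambda\big(\|V_\lambda\|_{\infty;\lambda^{-2}}+\|h_\lambda\|_{E_5;\lambda^{-2}}\big)+\Nt k\Nt_{E^2_3;1}.
\]
This quantity is controlled by \eqref{eq:X}. We also need the weaker norm
\[
\|f\|_\YY=\sup_\lambda\Big(\lambda\|\omega_\lambda f_\lambda\|_{L^2_tL^2_xH_1^*;1/\lambda}+\sup_{j,x}\sum_{\kappa<\lambda}\|f_\kappa(\cdot,x)\|_{L^2(I_j^\lambda;H_1^*)}\Big).
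\]

\begin{lem}\label{lem:embed}
We have $\|f\|_\YY+\|f\|_{\mathcal C_\infty}\lesssim\|f\|_\XX$. Moreover, for $r\ge1$,
\begin{equation}\label{eq:d}
\sup_{t,y}\|f(t)\|_{H^2(B(y,1);H_2)}+\sup_y\frac1r\|d\|_{L^2(\R_+\times B(y,r);H_1^*)}\lesssim n(f).
\end{equation}
\end{lem}

\begin{proof}
Let $n(f)=1$. By \eqref{eq:bern}, the blocks $V_\lambda$, $h_\lambda$ and their $x$-derivatives are $O(\lambda^{1/2})$ in $L^\infty_{t,x}H_2$. This gives the first bound in \eqref{eq:d}. Next, $\|d_\lambda\|_{E_3;\lambda^{-2}}\lesssim1$. By \eqref{eq:bern}, or by Sobolev's inequality if $\lambda=1$, it follows that $\sup_x\|d_\lambda\|_{L^2_tH^*_1}\lesssim\lambda^{1/2}$. So the norm of $d_\lambda$ on $\R_+\times B(y,r)$ is at most $C\min(r^{3/2}\lambda^{1/2},r^{1/2}+1/\lambda)$. The sum over $\lambda$ is $O(r)$.

The same bounds control $\|d\|_\YY$, because $\omega_\lambda\le\lambda^{-1/4}$ and passing from radius $\lambda^{-2}$ to $1/\lambda$ costs $\lambda^{-1/2}$. For $\|w\|_\YY$ use \eqref{eq:K}. For $\|z\|_\YY$ use Proposition~\ref{prop:wave}--(2),(3) and \eqref{eq:W1}.

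Consider finally a parabolic cylinder of radius $r$. If $r\ge1$, the first term of $\|f\|_\YY$ controls the frequencies above $1/r$ and the second term those below. If $r<1$, we use the second term with $\lambda=1$, together with $\sup_x\|f_1\|_{L^2_tH^*_1}\lesssim\|f\|_\XX$.
\end{proof}

For data, and for sources with $\P S=0$, define
\begin{align*}
\|f_0\|_{\mathscr D}&=\sup_\lambda|(f_0)_\lambda|_\lambda+\|(f_0)_1\|_{H^2_xH_7;1}\lesssim\|f_0\|_{\mathcal B_1},\\
\|S\|_\SSS&=\sup_\lambda\|\omega_\lambda\chi(D)S_\lambda\|_{F_0;\lambda^{-2}}+\inf\Big(\sup_\lambda\|S^\flat_\lambda\|_{F_7;\lambda^{-2}}+\Nt S^\sharp\Nt_{F_3^2;1}\Big).
\end{align*}
The infimum is over the decompositions $S=S^\flat+S^\sharp$ with $\P S^\flat=\P S^\sharp=0$, where $S^\flat=\sum_\lambda S^\flat_\lambda$ has spectrum in $\{|\xi|\le4\}$.

\begin{prop}\label{prop:linear}
Let $f=e^{t\Lambda}f_0+\UU S$, and define $V$ block by block through
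\begin{equation}\label{eq:V}
(\partial_t+\sG)V=\ii\sK^*\chi(D)S,\qquad V(0)=\chi(D)\P f_0 .
\end{equation}
Put $w=\Pi_0V$ and $z=V-w$. Then $f=w+z+h+k$, with
\[
\sup_\lambda\big(\|z_\lambda\|_{A_\lambda}+\|h_\lambda\|_{E_5;\lambda^{-2}}\big)+\Nt k\Nt_{E^2_3;1}\lesssim\|f_0\|_{\mathscr D}+\|S\|_\SSS .
\]
\end{prop}

\begin{proof}
Normalize the right-hand side to $1$. The bound on $z$ is immediate from \eqref{eq:V}. Write $f=f^\flat+k$, where
\begin{align*}
\partial_tk&=(\Lambda-\chi(D)\P)k+S^\sharp,&k(0)&=(1-\chi(D))f_0,\\
\partial_tf^\flat&=\Lambda f^\flat+\chi(D)\P k+S^\flat,&f^\flat(0)&=\chi(D)f_0 .
\end{align*}
Lemmas~\ref{lem:energy}--(2) and~\ref{lem:loc} give $\Nt k\Nt_{E_3^2;1}\lesssim1$. For $\lambda\le1/2$ we have $(\partial_t+1)\P k_\lambda=-\P(v\cdot\nabla_xk_\lambda)$ with zero datum. Hence $\|\P k_\lambda\|_{2;1}\lesssim\lambda$, and this also holds for $\lambda=1$. Now Lemmas~\ref{lem:energy}--(1) and~\ref{lem:loc}, with $R=\lambda^{-2}$, give
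\begin{equation}\label{eq:flat}
\|f^\flat_\lambda\|_{L^\infty_tL^2_xH_5;\lambda^{-2}}+\|\P^\perp f^\flat_\lambda\|_{L^2_tL^2_xH_5^*;\lambda^{-2}}+\lambda\|\P f_\lambda^\flat\|_{2;\lambda^{-2}}\lesssim1 .
\end{equation}

By \eqref{eq:model}, $V$ also satisfies \eqref{eq:flat}, and so does $h=f^\flat-V$. It remains to prove $\|\P h_\lambda\|_{2;\lambda^{-2}}\lesssim1$ for $\lambda\le1/2$. Apply Lemma~\ref{lem:CE} to $f_\lambda$, and write
\[
\P h_\lambda=(\P f_\lambda-\widetilde V)+(\widetilde V-V_\lambda)-\P k_\lambda .
\]
On this block, $O_n$ is the convolution with a kernel of $L^1_x$ norm $O(\lambda^n)$. So the first term is bounded thanks to \eqref{eq:flat} and the estimate on $k$. The second term has datum $O(\lambda)$ and source $O(\lambda^2)$ in the norms of \eqref{eq:model} with $\omega=1$, so it is bounded too. The third was estimated above.
\end{proof}

\section{Well-posedness for the rescaled Boltzmann equation}\label{sec:wp}

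\subsection{Nonlinear estimates}
For $\gamma>\max\{-3,-\frac32-2s\}$, and thus in our range, one has (see \cite{AMUXY5}, and also \cite{GS,DLSS})
\begin{equation}\label{eq:tri}
\|\Gamma(f,g)\|_{H_0'}\lesssim\|f\|_{H_0}\|g\|_{H_0^*}.
\end{equation}
We need a version in which the weight on $f$ does not grow with $\ell$. It is a variant of the commutator estimates of \cite{AMUXY}.

\begin{lem}\label{lem:tri}
For $\ell\ge2$ we have $\|\Gamma(f,g)\|_{H'_\ell}\lesssim\|f\|_{H_2}\|g\|_{H^*_\ell}$.
\end{lem}

\begin{proof}
Let $W=\la v\ra^\ell$ and $m=\sqrt\mu$. By \eqref{eq:tri} it suffices to bound
\[
\la W\Gamma(f,g)-\Gamma(f,Wg),h\ra=\iiint Bf_*g\,(W'-W)\big\{m_*h+m_*(h'-h)+(m'_*-m_*)h'\big\}.
\]
Put $r=|v-v_*|$ and $p=\min(\la v_*\ra,\la v'_*\ra)$. As $\vartheta\le\pi/2$, each of $v,v'$ lies at a distance comparable to $r$ from each of $v_*,v_*'$. So $\la v\ra$ and $\la v'\ra$ lie between $c\la r\ra/p$ and $C\la r\ra p$. Using $|v'-v|=|v'_*-v_*|\le\vartheta r$, Taylor's formula and the symmetry of $b$, we find
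\begin{gather*}
|W'-W|\lesssim\vartheta\min(r,1)\,p^\ell\,W,\qquad\Big|\int b\,(W'-W)\,\d\sigma\Big|\lesssim\min(r,1)\la v_*\ra^\ell\,W,\\
|m'_*-m_*|\lesssim\vartheta^s\la r\ra^se^{-p^2/8}.
\end{gather*}
Let $J(v,v_*)=\la v\ra^{\gamma+2s}+\la v\ra^\gamma|v-v_*|^{-2s}$. Since $\gamma+1>-2s$,
\[
r^\gamma\min(r,1)\la r\ra^s\lesssim p^3\min\big(J(v,v_*),J(v',v_*)\big).
\]
Hardy's inequality and \eqref{eq:lower} give $\sup_{v_*}\int J\,h^2\,\d v\lesssim\|h\|^2_{H_0^*}$.

By Cauchy-Schwarz, the first and third terms are thus at most $C\|f\|_{L^1_v}\|Wg\|_{H_0^*}\|h\|_{H_0^*}$. In the third one we have used $\int b\,\vartheta^{1+s}\,\d\sigma<\infty$ and the regular change of variables $v\mapsto v'$ of \cite{ADVW}. Note that $\|f\|_{L^1_v}\lesssim\|f\|_{H_2}$. The second term is at most
\[
\Big(\iiint Bm_*f_*^2g^2(W'-W)^2\Big)^{1/2}\Big(\iiint Bm_*(h'-h)^2\Big)^{1/2}\lesssim\|f\|_{H_0}\|Wg\|_{H^*_0}\|h\|_{H_0^*},
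\]
because replacing $\mu$ by a positive power of $\mu$ in $\|\cdot\|_{H^{s,*}_v}$ gives an equivalent norm \cite[Section~2]{AMUXY}.
\end{proof}

In the next three lemmas a prime labels a second function. We expand products into pairs of blocks, and by symmetry we may call the two frequencies $\kappa\le\lambda$. Such a pair contributes to the block $\sigma$ only in two cases:
\begin{itemize}
\item \emph{low-high}: $\kappa\le\lambda/8$ and $\lambda\simeq\sigma$;
\item \emph{high-high}: $\kappa>\lambda/8$ and $\lambda\gtrsim\sigma$.
\end{itemize}
Only the spectra and the norms of the blocks are used, so other decompositions with the same spectra are allowed.

\begin{lem}\label{lem:kin}
The source $S=\Gs(f,f')-\Gs(V,V')$ satisfies
\[
\sup_\sigma\sigma^{-1/2}\|\chi(D)S_\sigma\|_{F_0;\sigma^{-2}}+\Nt S\Nt_{F_3^2;1}\lesssim n(f)\,n(f').
\]
\end{lem}

\begin{proof}
Let $n(f)=n(f')=1$. Each term contains a factor $d$ or $d'$. By \eqref{eq:tri}, Lemma~\ref{lem:tri} and \eqref{eq:v}, it is bounded pointwise by a product in which one factor is controlled in $L^2_t$ and the other in $L^\infty_t$.

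By \eqref{eq:P1}, the low-high pairs contribute $\sum_{\kappa\lesssim\sigma}\kappa^{1/2}\lesssim\sigma^{1/2}$ to $\chi(D)S_\sigma$. By \eqref{eq:P2}, the high-high pairs contribute $\sum_{\lambda\gtrsim\sigma}\sigma(1+\sigma^{1/2}/\lambda)\lesssim\sigma^{1/2}$. This is the first bound.

For the second, write
\begin{multline*}
\Gamma(f,f')-\Gamma(V,V')=\Gamma(f,k')+\Gamma(k,V'+h')\\
+\big\{\Gamma(V+h,V'+h')-\Gamma(V,V')\big\}.
\end{multline*}
The space $H^2$ of a unit ball is an algebra. So Lemma~\ref{lem:tri} and \eqref{eq:d} show that $\Gamma(f,\cdot)$ is bounded from $E^2_\ell$ to $F^2_\ell$ for $\ell=3$ and $\ell=5$. It commutes with multiplication by $X$, whence $\Nt\Gamma(f,k')\Nt_{F_3^2;1}\lesssim1$.

We bound the other two terms in $\|\cdot\|_{F_5^2;1}$, which suffices by Lemma~\ref{lem:loc}. Derivatives falling on functions with bounded spectrum are harmless. By \eqref{eq:P1} with $R=1$, the term $\Gamma(k,V'_\kappa+h'_\kappa)$ is $O(\kappa^{1/2})$, which is summable.

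In the last term, let $T^\lambda$ collect the pairs whose larger frequency is $\lambda$. It has spectrum in $\{|\xi|\lesssim\lambda\}$, and $\|T^\lambda\|_{F_5;\lambda^{-2}}\lesssim\lambda^{1/2}$ by \eqref{eq:P1}. Using \eqref{eq:bern} when $r<1/\lambda$, we deduce that for all $r\ge1$
\[
r^{-1/2}\|T^\lambda\|_{F_5^2(B(y,r))}\lesssim\lambda^{1/2}+\min\big(\lambda r,(\lambda r)^{-1/2}\big).
\]
The sum over $\lambda$ is bounded uniformly in $r$.
\end{proof}

\begin{lem}\label{lem:VV}
Let $\alpha_\lambda=\sup_{\kappa\le\lambda}(\|w_\kappa\|_{K_\kappa}+\|z_\kappa\|_{A_\kappa})$, and define $\alpha'_\lambda$ likewise. Then
\[
\|\omega_\sigma\Gs(V,V')_\sigma\|_{F_7;\sigma^{-2}}\lesssim\sum_{\lambda\gtrsim\sigma}(\sigma/\lambda)^{1/12}\alpha_\lambda\alpha'_\lambda .
\]
\end{lem}

\begin{proof}
We have $\|\Gs(V,V')\|_{H_7'}\lesssim|V||V'|$. Fix $\lambda$ and normalize $\alpha_\lambda=\alpha_\lambda'=1$.

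\medskip\noindent\textit{Step 1: low-high pairs.}
We have $\sum_{\kappa\le\lambda}\|w_\kappa\|_{L^\infty_{t,x}}\lesssim\lambda$ and $\lambda\|\omega_\lambda V'_\lambda\|_{2;0}\lesssim1$. This handles the terms containing $w_\kappa$. On a $\lambda$-box $\Omega=I\times Q$, estimates \eqref{eq:W1} and \eqref{eq:W2} give
\[
\big\||z_\kappa||V'_\lambda|\big\|_{L^2(\Omega)}\lesssim\kappa[z_\kappa]_\Omega\Big(\big\|\sup_{t\in I}|w'_\lambda|\big\|_{L^2(Q)}+[z'_\lambda]_\Omega\Big).
\]
By Proposition~\ref{prop:wave}--(3), $\sum_\kappa\kappa[z_\kappa]_\Omega\lesssim1$. Sum over $\kappa$, multiply by $\omega_\lambda(T_\Omega)$, and add the squares over the boxes which meet $\R_+\times B(y,r)$, where $r\ge\lambda^{-2}$. The result is $O(r)$, by the definition of $K_\lambda$ and Proposition~\ref{prop:wave}--(1).

\medskip\noindent\textit{Step 2: high-high pairs.}
Since $2ab\le a^2+b^2$ and $\omega_\sigma\lesssim(\lambda/\sigma)^{1/4}\omega_\lambda$, it suffices to prove
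\[
\big\|\omega_\lambda\,\phi_\sigma*(|w_\lambda|^2+|z_\lambda|^2)\big\|_{2;\sigma^{-2}}\lesssim(\sigma/\lambda)^{1/3}.
\]
For $w_\lambda$, \eqref{eq:P2} gives the better bound $\sigma/\lambda$. It does so for $z_\lambda$ as well if $\sigma\le\lambda^2$.

Let $\sigma>\lambda^2$ and $\beta=\sigma^3\mathbf 1_{B(0,1/\sigma)}$. As $\phi_\sigma\lesssim\phi_\sigma*\beta$, we may replace $\phi_\sigma$ by $\beta$. The map $\varphi\mapsto\|\beta*|\varphi|^2\|_{L^2_{t,x}}^{1/2}$ is a norm which increases with $|\varphi|$, and $|\widehat\beta(\xi)|\lesssim(\sigma/|\xi|)^{1/3}$. So \eqref{eq:W3} gives, for each $\lambda$-box,
\[
\|\beta*(\mathbf 1_\Omega|z_\lambda|^2)\|_{L^2_{t,x}}\lesssim\sigma^{1/3}\lambda^{2/3}[z_\lambda]_\Omega^2\lesssim(\sigma/\lambda)^{1/3}[z_\lambda]_\Omega .
\]
The supports of these functions have bounded overlap, because $1/\sigma<\lambda^{-2}$. We conclude by Proposition~\ref{prop:wave}--(1).
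\end{proof}

\begin{lem}\label{lem:slow}
We have $\sup_\sigma\|\chi(D)\,\UU_0\Gs(f,f')_\sigma\|_{K_\sigma}\lesssim\|f\|_\YY\|f'\|_\YY$.
\end{lem}

\begin{proof}
Normalize both norms to $1$. We use \eqref{eq:heat} and $\|\Gs(f,f')\|_{H'_0}\lesssim\|f\|_{H_1^*}\|f'\|_{H_1^*}$. Let $b_\lambda(x)=\|\omega_\lambda f_\lambda(\cdot,x)\|_{L^2_tH_1^*}$, so that $\|b_\lambda\|_{L^2_x;1/\lambda}\le1/\lambda$, and define $b'_\lambda$ likewise.

For the low-high pairs, apply Cauchy-Schwarz on each $I_j^\sigma$, sum over $\kappa$, and use Minkowski's inequality in $j$. By \eqref{eq:bern} they contribute at most $C\sigma\|\phi_\sigma*b_\lambda'\|_M\lesssim1$.

For a high-high pair, bound the $\ell^2$ sum over $j$ by the $\ell^1$ sum. By \eqref{eq:P2}, applied to functions independent of $t$, it contributes at most
\[
C\sigma(\lambda/\sigma)^{1/4}\|\phi_\sigma*(b_\kappa b'_\lambda)\|_M\lesssim(\sigma/\lambda)^{7/4}.
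\]
This is summable over $\lambda\gtrsim\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:wp}}
Take $S^\flat=\Gs(V,V')$. Lemmas~\ref{lem:kin} and~\ref{lem:VV} give $\|\Gs(f,f')\|_\SSS\lesssim\|f\|_\XX\|f'\|_\XX$. Proposition~\ref{prop:linear} then controls $z$, $h$ and $k$, while \eqref{eq:heat} and Lemma~\ref{lem:slow} control $w$. Multiplication by the indicator function of a time interval $I$ does not increase the norms of $\SSS$ and $\YY$. Therefore
\begin{equation}\label{eq:bil}
\|e^{t\Lambda}f_0\|_\XX\le C_0\|f_0\|_{\mathcal B_1},\qquad\|\UU\mathbf 1_I\Gs(f,f')\|_\XX\le C_1\|f\|_\XX\|f'\|_\XX .
\end{equation}
If $8C_0C_1\|f_0\|_{\mathcal B_1}\le1$, the map $f\mapsto e^{t\Lambda}f_0+\UU\Gamma(f,f)$ is a contraction of the ball of radius $1/(4C_1)$ of $\XX$. Its fixed point has norm at most $2C_0\|f_0\|_{\mathcal B_1}$. Lemma~\ref{lem:embed} and \eqref{eq:scaling} complete the proof.\qed

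\section{Well-posedness for the Navier-Stokes-Fourier system}\label{sec:fluid}

For $V\in\Ker L$ one has $\Gamma(V,V)=-\frac12L(V^2/\sqrt\mu)$, see \cite{BGL}. Hence $\sK^*\Gamma(V,V)=-\frac12\P(v\cdot\xi\,\P^\perp(V^2/\sqrt\mu))$. Computing the Gaussian moments, we find that $\Pi_0\,\ii\sK^*\Gamma(V,V)$ has velocity and temperature
\begin{equation}\label{eq:flux}
-\mathbb P\Div(u[V]\otimes u[V])\qquad\text{and}\qquad-\Div(\theta[V]\,u[V]).
\end{equation}
So the mild form of \eqref{eq:NSF} is $g=e^{-t\sG}g(0)+\UU_0\Gamma(g,g)$.

Let $\|g\|_\KK=\sup_{\lambda\in2^\Z}\|\Delta_\lambda g\|_{K_\lambda}$, where $\omega_\lambda$ is replaced by $(1+\lambda^2t)^{1/4}$, and where $g=\sum_\lambda\Delta_\lambda g$. Up to uniform constants this norm is invariant under \eqref{eq:scaling}. Estimates \eqref{eq:K} and \eqref{eq:heat}, and the parts of Lemmas~\ref{lem:embed} and~\ref{lem:slow} which concern $w$, hold with the same proofs for this weight and all $\lambda\in2^\Z$. They give $\|g\|_{\mathcal C_\infty}\lesssim\|g\|_\KK$ and
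\begin{gather}
\|\UU_0\mathbf 1_I\Gs(g,g')\|_\KK\lesssim\|g\|_\KK\|g'\|_\KK,\label{eq:NS1}\\
\|e^{-t\sG}\Pi_0a+\UU_0S\|_\KK\lesssim\sup_{\lambda\in2^\Z}\big(\|\Delta_\lambda a\|_M+\|(1+\lambda^2t)^{1/4}\Delta_\lambda S\|_{L^2_tL^3_xH'_0}\big).\label{eq:NS2}
\end{gather}
In the last line we used $L^3\subset M$. Thus, if $\sup_\lambda\|\Delta_\lambda g(0)\|_M$ is small, \eqref{eq:NSF} has exactly one mild solution in a small ball of $\KK$. The existence of such solutions is due to Kozono and Yamazaki \cite{KY}.

\section{Hydrodynamic limit}\label{sec:limit}

\subsection{Proof of Theorem~\ref{theo:limit}--(1)}
Decompose the rescaled solution $f$ as in Proposition~\ref{prop:linear}. The quantity \eqref{eq:X} is then $O(\eta_0)$. Let $w^\eps,z^\eps,d^\eps$ be the corresponding functions in the original variables, and $V^\eps=w^\eps+z^\eps$. All local bounds below are uniform with respect to translations in $x$, so that we may use Schwartz test functions.

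\medskip\noindent\textit{Step 1: compactness.}
By \eqref{eq:d} with $r=1/\eps$, we have $d^\eps=O(\eps^{1/2})$ in $L^2_{\rm loc}$. Let $P_N=\chi(D/N)-\chi(ND)$. Then
\begin{equation}\label{eq:tail}
V^\eps-P_NV^\eps\to0\quad\text{in }L^2_{\rm loc}\text{ as }N\to\infty,\text{ uniformly in }\eps,
\end{equation}
and the same holds for $w^\eps$ and $z^\eps$ separately. Indeed, the high frequencies are $O(1/N)$ by the first term of the norm of $\YY$. On a bounded time interval the low frequencies are $O(N^{-1/4})$, by \eqref{eq:K}, \eqref{eq:W1} and Proposition~\ref{prop:wave}--(3).

By \eqref{eq:V},
\begin{equation}\label{eq:weps}
(\partial_t+\sB^0)w^\eps=\Pi_0\,\ii\sK^*\chi(\eps D)\Gamma(f^\eps,f^\eps),
\end{equation}
where $\Gamma(f^\eps,f^\eps)$ is locally bounded in $L^1_{t,x}H_0'$. For fixed $N$, the functions $P_Nw^\eps$ and $\nabla_xP_Nw^\eps$ are bounded, and $\partial_tP_Nw^\eps$ is locally bounded in $L^1$. Together with \eqref{eq:tail}, this shows that along a subsequence $w^\eps\to\bar g$ in $L^2_{\rm loc}$. By Fatou's lemma, $\|\bar g\|_\KK\lesssim\eta_0$.

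\medskip\noindent\textit{Step 2: identification of the limit.}
Write $P_Nz^\eps=(\varrho\frac{|v|^2}3+v\cdot\nabla\varphi)\sqrt\mu$. By \eqref{eq:bern} and the definition of $A_\lambda$, we have $\sup_x\|(\partial_t+\sG)z_\lambda\|_{L^2_t}\lesssim\lambda^{3/2}$. In the original variables this gives, for fixed $N$ and locally in $L^2$,
\[
\eps\partial_t\varrho+\Delta\varphi=O(\eps^{1/2}),\qquad\eps\partial_t\nabla\varphi+c_*^2\nabla\varrho=O(\eps^{1/2}).
\]
The functions $\varrho$, $\nabla\varphi$ and their $x$-derivatives are locally bounded in $L^2$, and their initial values are bounded. Hence $P_Nz^\eps\rightharpoonup0$, and $z^\eps\rightharpoonup0$ by \eqref{eq:tail}. As in \cite{LM}, up to terms which tend to $0$ locally in $L^1$,
\begin{align*}
\Div(\nabla\varphi\otimes\nabla\varphi)&=\tfrac12\nabla\big(|\nabla\varphi|^2-c_*^2\varrho^2\big)-\eps\partial_t(\varrho\nabla\varphi),\\
\Div(\varrho\nabla\varphi)&=-\tfrac\eps2\partial_t\big(\varrho^2+c_*^{-2}|\nabla\varphi|^2\big).
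\end{align*}

Test \eqref{eq:weps} against a function whose Fourier transform in $x$ lies in $C_c^\infty([0,\infty)\times(\R^3\setminus\{0\}))$. Up to an error which is small for $N$ large and $\eps$ small, we may replace $f^\eps$ by $P_Nw^\eps+P_Nz^\eps$. By \eqref{eq:flux} and the two identities above, the term which is quadratic in $P_Nz^\eps$ tends to $0$. So does the mixed term, in which one factor converges strongly and the other tends to $0$ weakly.

Let $\eps\to0$ and then $N\to\infty$. Each $\Delta_\lambda\bar g$ is then a bounded solution of the corresponding heat equation. So $\bar g$ is a mild solution of \eqref{eq:NSF} with datum $\Pi_0\P f_0$. By uniqueness $\bar g=g$, and the whole family converges.

\medskip\noindent\textit{Step 3: well-prepared data.}
We return to the rescaled variables. Now $z(0)=0$, and we show that the source $\Gamma(w,w)$ varies too slowly to excite sound. For $\sigma$ below a small constant, put
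\[
w^\sigma=\sum_{\lambda\le\sqrt\sigma}w_\lambda,\qquad e_\sigma=\sG^{-1}(I-\Pi_0)\,\ii\sK^*\Gamma(w^\sigma,w^\sigma)_\sigma .
\]
For the other $\sigma$ put $e_\sigma=0$. The multiplier in $e_\sigma$ has a kernel bounded by $C\phi_\sigma$. By \eqref{eq:V} we have $\|\partial_tw_\lambda\|_{2;\lambda^{-2}}\lesssim\eta_0\lambda$. Together with \eqref{eq:K} and Lemma~\ref{lem:prod}, this gives the following bounds, with constants $O(\eta_0^2)$:
\begin{gather*}
\big\|\big(\Gamma(w,w)-\Gamma(w^\sigma,w^\sigma)\big)_\sigma\big\|_{F_0;\sigma^{-2}}\lesssim\sum_{\lambda\gtrsim\sqrt\sigma}\frac\sigma\lambda\lesssim\sigma^{1/2},\\
\|\partial_te_\sigma\|_{2;\sigma^{-2}}\lesssim\sigma\sum_{\kappa\lesssim\sigma}\kappa^{1/2}+\sigma\sum_{\lambda\le\sqrt\sigma}\lambda\lesssim\sigma^{3/2},\\
\|e_\sigma\|_{2;\sigma^{-2}}\lesssim1,\qquad\|e_\sigma\|_{\infty;0}\lesssim\sigma|\log\sigma| .
\end{gather*}
By the last line, $e_\sigma$ satisfies the bound required of $h_\sigma$. We add it to $h_\sigma$, and replace $z_\sigma$ by $\tilde z_\sigma=z_\sigma-e_\sigma$. For small $\sigma$ we have $\tilde z_\sigma(0)=-e_\sigma(0)$ and
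\[
(\partial_t+\sG)\tilde z_\sigma=(I-\Pi_0)\,\ii\sK^*\big(\Gamma(f,f)-\Gamma(w^\sigma,w^\sigma)\big)_\sigma-\partial_te_\sigma .
\]
In particular $\alpha_\lambda=\sup_\eps\sup_{\kappa\le\lambda}\|\tilde z_\kappa\|_{A_\kappa}$ is $O(\eta_0)$.

With $\tilde z=\sum_\sigma\tilde z_\sigma$, the difference $\Gamma(f,f)-\Gamma(w,w)$ is the sum of $\Gs(\tilde z,2w+\tilde z)$ and of a term covered by Lemma~\ref{lem:kin}. Using Lemma~\ref{lem:VV} and $\omega_\sigma\le\sigma^{-1/4}$, we obtain
\[
\sup_\eps\|\tilde z_\sigma\|_{A_\sigma}\lesssim\sigma^{1/4}+\eta_0\sum_{\lambda\gtrsim\sigma}(\sigma/\lambda)^{1/12}\alpha_\lambda .
\]
Hence $\alpha=\lim_{\lambda\to0}\alpha_\lambda$ satisfies $\alpha\le C\eta_0\alpha$, so that $\alpha=0$.

For fixed $N$, the function $P_Nz^\eps$ involves boundedly many blocks, all with $\sigma\lesssim N\eps$. By Proposition~\ref{prop:wave}--(2) for $\tilde z_\sigma$, and by the proof of \eqref{eq:d} for $e_\sigma$, it tends to $0$ in $L^2_{\rm loc}$. We conclude by \eqref{eq:tail}.\qed

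\subsection{Proof of Theorem~\ref{theo:limit}--(2)}
Let $S=\mathbf 1_{[0,T)}\Gamma(g,g)$, and extend $g$ to all times by $g=e^{-t\sG}\Pi_0\P f_0+\UU_0S$.

\medskip\noindent\textit{Step 1: approximation of $g$.}
By \eqref{eq:Kato}, $S\in L^2_tL^3_x$ and $\|\nabla_xS(t)\|_{L^3_x}\lesssim1/t$. Split the time integral at $t=R\lambda^{-2}$, with $R\ge1$. For any set of times $I$ we get
\[
\sup_{\lambda\in2^\Z}\|(1+\lambda^2t)^{1/4}\mathbf 1_I\Delta_\lambda S\|_{L^2_tL^3_x}\lesssim R^{1/4}\|\mathbf 1_IS\|_{L^2_tL^3_x}+R^{-1/4}.
\]
So $\mathbf 1_{[1/j,j]}S\to S$ in the source norm of \eqref{eq:NS2}. For functions supported in a fixed bounded time interval, that norm is controlled by the norm of $L^2_tW^{1,3}_x$.

We can therefore choose $S^N\to S$ in that norm, and $a^N\to f_0$ in $L^3_xH_7$, with the following properties. Their Fourier transforms in $x$ are smooth and compactly supported away from $\xi=0$, and $S^N$ is smooth and compactly supported in time. Then
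\[
g^N=e^{-t\sG}\Pi_0\P a^N+\UU_0S^N\to g\quad\text{in }\KK .
\]
Each $g^N$ has spectrum in a compact annulus and satisfies $|g^N|\le C_Ne^{-c_Nt}\la x\ra^{-2}$.

Let $G$, $A$ and $\tilde f_0$ be the images of $g^N$, $a^N$ and $f_0^\eps$ under \eqref{eq:scaling}. Let $\Psi=\UU\mathbf 1_{[0,T/\eps^2)}\Gs$. We look for $f=G+\delta$, where
\begin{equation}\label{eq:delta}
\delta-2\Psi(G,\delta)=\mathcal R+\Psi(\delta,\delta),\qquad\mathcal R=e^{t\Lambda}\tilde f_0+\Psi(G,G)-G .
\end{equation}
Throughout, $\eps$ is small in terms of $N$.

\medskip\noindent\textit{Step 2: the residual.}
By \eqref{eq:bil},
\[
\|e^{t\Lambda}(\tilde f_0-A)\|_\XX\lesssim\|f_0^\eps-\chi(\eps D)f_0\|_{\mathcal B_\eps}+\|f_0-a^N\|_{L^3_xH_7}.
\]
The functions $A$ and $\Gamma(G,G)$ have spectrum in $\{|\xi|\le C_N\eps\}$. Their norms in $L^2_xH_7$ and $F_7$ are at most $C_N\eps^{-1/2}$. By \eqref{eq:dnorm} and
\begin{equation}\label{eq:finite}
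\|\omega_\sigma S'\|_{F_7;\sigma^{-2}}\le\sigma^{3/4}\|S'\|_{F_7},
\end{equation}
their norms in $\mathscr D$ and $\SSS$ are at most $C_N\eps^{1/4}$.

By Proposition~\ref{prop:linear}, $e^{t\Lambda}A+\Psi(G,G)$ thus lies within $C_N\eps^{1/4}$ in $\XX$ of its component $w$. Moreover $w-G$ is the image under \eqref{eq:scaling} of $\UU_0(\mathbf 1_{[0,T)}\Gamma(g^N,g^N)-S^N)$, which tends to $0$ in $\KK$ by \eqref{eq:NS1} and \eqref{eq:NS2}. Therefore
\begin{equation}\label{eq:res}
\lim_{N\to\infty}\limsup_{\eps\to0}\|\mathcal R\|_\XX=0 .
\end{equation}

\medskip\noindent\textit{Step 3: the linear term.}
We claim that $\|\Gs(G,f)\|_\SSS\le C_N\eps^{1/4}\|f\|_\XX$. Let $\|f\|_\XX=1$. Since $n(G)\le C_N\eps^{1/2}$, Lemma~\ref{lem:kin} reduces the claim to $\Gs(G,V)$.

For $\lambda\ge\eps$, the bounds $|G|\le C_N\eps\la\eps x\ra^{-1}$ and $\lambda\|V_\lambda\|_{2;0}\lesssim1$ give $\|\Gs(G,V_\lambda)\|_{F_7}\le C_N\eps^{1/2}/\lambda$. This term has spectrum in $\{|\xi|\le C_N\lambda\}$. Next, the second term of $\|V\|_\YY$ and the decay of $G$ give $\|\Gs(G,\sum_{\lambda<\eps}V_\lambda)\|_{F_7}\le C_N\eps^{-1/2}$. This term has spectrum in $\{|\xi|\le C_N\eps\}$. The claim follows from \eqref{eq:finite} by summation.

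For an interval $I\subset\R_+$ let $\mathcal L_If=2\Psi(\mathbf 1_{I/\eps^2}G,f)$. Proposition~\ref{prop:linear}, the claim and Lemma~\ref{lem:slow} give, for $N\ge N_0$,
\begin{align*}
\|\mathcal L_I\|_{\XX\to\XX}&\le C\|\mathbf 1_{I/\eps^2}G\|_\YY+C_N\eps^{1/4}\\
&\le C\|g^N-g^{N_0}\|_\KK+C_{N_0}\|e^{-c_{N_0}t/2}\|_{L^2(I)}+C_N\eps^{1/4}.
\end{align*}
Fix $N_0$ large. Then cut $\R_+$ into consecutive intervals $I_1,\dots,I_J$, independent of $N$ and $\eps$, such that $\|\mathcal L_{I_j}\|\le1/2$ for all $N\ge N_0$ and $\eps$ small. By causality $\mathcal L_{I_i}\mathcal L_{I_j}=0$ for $i<j$. Hence
\[
I-2\Psi(G,\cdot)=(I-\mathcal L_{I_1})\cdots(I-\mathcal L_{I_J}),
\]
and this operator has an inverse of norm at most $2^J$.

\medskip\noindent\textit{Step 4: conclusion.}
Let $N=N(\eps)$ tend to infinity so slowly that Step~3 applies and, by \eqref{eq:res}, $\|\mathcal R\|_\XX\to0$. By \eqref{eq:bil} and the contraction principle, \eqref{eq:delta} has for small $\eps$ a solution with $\|\delta\|_\XX\le2^{J+1}\|\mathcal R\|_\XX$. It defines a mild solution $f^\eps$ on $[0,T)$, and
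\[
\|f^\eps-g\|_{\mathcal C_T}\lesssim\|\delta\|_\XX+\|g^N-g\|_\KK\to0 .
\]
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{theo:sharp}}
For $\delta>0$ small, let
\[
a(x,v)=\delta\,\frac{\sin|x|}{|x|}\,\frac{|v|^2}3\sqrt\mu .
\]
This function is $O(\delta)$ in $L^{3,\infty}_x\cap L^\infty_x$ and in $\mathcal B_\eps$. Its spectrum is the unit sphere, and $\Pi_0a=0$.

Take $f_0^\eps=a$, so that $g=0$. By \eqref{eq:bil}, $f^\eps$ differs from the solution of the linearized equation by $O(\delta^2)$ in $\mathcal C_\infty$. By Proposition~\ref{prop:linear} and \eqref{eq:d}, the latter differs by $O(\eps^{1/2})$ in $L^2_{\rm loc}$ from $e^{-\nu_3t}e^{-\ii t\sA/\eps}a$. The density of this function is
\[
\delta\,e^{-\nu_3t}\cos(c_*t/\eps)\,\frac{\sin|x|}{|x|}.
\]
So the lower limit in the theorem is at least $c\delta-C\delta^2>0$. This proves (1).

For (2), let $\psi$ be a real Schwartz function with $\psi(0)=1$ and spectrum in $\{|\xi|\le1/4\}$. Take $f_0^\eps=(1-\psi(\eps^{1/4}x))\,a$. These data are $O(\delta)$ in $\mathcal B_\eps$ and tend to $0$ in $L^p_x$ for $3<p\le\infty$. The part which has been removed is purely acoustic and has $L^2_x$ norm $O(\eps^{-1/8})$. By \eqref{eq:dnorm}, its image under \eqref{eq:scaling} is $O(\eps^{1/8})$ in $\mathscr D$. So its linear evolution tends to $0$ in $\mathcal C_\infty$, by Proposition~\ref{prop:linear}, and the same lower bound holds.\qed

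\end{document}
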